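\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\CT}{C_\Theta}
\allowdisplaybreaks

\begin{document}
\title{Global strong solutions to the planar isentropic compressible Navier--Stokes equations with vacuum under smallness in weak critical norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
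\maketitle

\begin{abstract}
We study the isentropic compressible Navier--Stokes equations in $\R^2$ with vacuum at infinity. We prove that the strong solution is global when two scaling-invariant quantities are small: the weak $L^{\gamma+1}$ norm of the initial density and an interpolation norm of the initial velocity. The threshold depends only on the viscosities and on $\gamma$. The maximal density, the energy and the mass may all be arbitrarily large, and the recent conditions of Wen--Wu, L\"u--Song and Xu--Zhong are special cases. The new condition is equivalent to the smallness of a scaling-invariant dissipation of the solution. We also find the exact large-time asymptotics of the norms of the pressure and of the velocity gradient.
\end{abstract}

\noindent\textbf{AMS Subject Classification 2020:} 35Q30, 76N10, 35B40.

\section{Introduction}

A viscous isentropic gas in the plane, with density $\rho\ge0$, velocity $u$ and pressure $P=\rho^\gamma$, $\gamma>1$, is governed by
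\begin{equation}\label{cns}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
\rho u_t+\rho u\cdot\nabla u+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\Div u,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{cases}
\end{equation}
The viscosities are constants with $\mu>0$ and $\mu+\lambda\ge0$. The far field is vacuum, in the sense of the class \eqref{class} below. This paper asks how weak a smallness condition on $(\rho_0,u_0)$ can guarantee global regularity.

Away from vacuum, global solutions near a constant state were constructed by Matsumura and Nishida \cite{MN}, by Hoff \cite{Hoff95} for discontinuous data, and by Danchin \cite{Dan00} in critical Besov spaces. With vacuum, large weak solutions are due to Lions \cite{Lions2} and Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}, and three-dimensional classical solutions of small energy to Huang, Li and Xin \cite{HLX}. Lei and Xin \cite{LeiXin} pointed out the role of the scaling
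\begin{equation}\label{scaling}
\rho^k(x,t)=k^{\frac1\gamma}\rho(k^{\frac{\gamma+1}{2\gamma}}x,kt),\qquad
u^k(x,t)=k^{\frac{\gamma-1}{2\gamma}}u(k^{\frac{\gamma+1}{2\gamma}}x,kt),
\end{equation}
which preserves the equations. Scaling-invariant smallness conditions in three dimensions were then found by Li \cite{Li} and Wen \cite{Wen}.

In the plane with far-field vacuum, Li and Liang \cite{LL} proved local well-posedness. Li and Xin \cite{LX} obtained global solutions of small energy, with a threshold that depends on the data. The closest results to ours are three recent ones. In the notation below, Wen and Wu \cite{WW} assume the smallness of
\[
\bar\rho E_0+\bar\rho E_0\big(1+(\bar\rho E_0)^3\big)(\bar\rho^\gamma m_0)^{-\frac65}R_*^{\frac45}\Big[(\bar\rho E_0)^2+\big[R_*^4+(\bar\rho^\gamma m_0)^2\big](\bar\rho^{1-\gamma}H_0)^2\Big],
\]
where $R_*\ge1$ involves the first moment of $\rho_0$. Xu and Zhong \cite{XZ} use another quantity that is bounded below by $\bar\rho E_0$. L\"u and Song \cite{LS} use
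\[
I_0=\Big[\bar\rho^\gamma m_0+(\bar\rho^\gamma m_0)^{-1}+\bar\rho^{\gamma+\frac{a(\gamma+1)}2}\big\||x|^a\rho_0\big\|_1\Big](1+\bar\rho E_0)^{\frac32}\bar\rho^{1-\gamma}H_0.
\]
All three conditions involve the maximal density, the energy, the mass and a spatial moment, and all three proofs keep the density below $2\bar\rho$. We show that none of these quantities needs to be restricted.

\subsection*{Notation}
\begin{itemize}
\item $\int f=\int_{\R^2}f\,dx$, $\|f\|_p=\|f\|_{L^p(\R^2)}$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The mean of $f$ over a ball $B$ is $f_B$, and $D^1=\{v\in H^1_{\rm loc}:\nabla v\in L^2\}$.
\item $\dot f=f_t+u\cdot\nabla f$, \ $\nu=2\mu+\lambda$, \ $F=\nu\Div u-P$, \ $\omega=\Curl u$.
\item $H=\|\nabla u\|_2^2+\|P\|_2^2$, \ $J=\|\sqrt\rho\,\dot u\|_2^2$, \ $H_0=H(0)$, \ $P_0=\rho_0^\gamma$.
\item $\bar\rho=\|\rho_0\|_\infty$, \ $m_0=\int\rho_0$, \ $E_0=\int\big(\frac12\rho_0|u_0|^2+\frac{P_0}{\gamma-1}\big)$.
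\item $\displaystyle\cA_0=\sup_{s>0}s^\gamma\int_{\{\rho_0>s\}}\rho_0\,dx$. This is comparable to $\|\rho_0\|_{L^{\gamma+1,\infty}}^{\gamma+1}$.
\item $\displaystyle K(t)=\inf_{v\in D^1}\big\{\|\sqrt{\rho_0}(u_0-v)\|_2^2+t\|\nabla v\|_2^2\big\}$, a quadratic form of Peetre's $K$-functional.
\item $C$ and $c$ are positive constants that depend only on $\mu,\lambda,\gamma$.
\end{itemize}

Fix $1<a<2$, $q>2$ and $0<\eta_0\le1$, and let $\bar x=(e+|x|^2)^{1/2}\log^{1+\eta_0}(e+|x|^2)$. We consider data with
\begin{equation}\label{data}
\rho_0\ge0,\quad m_0>0,\quad \bar x^a\rho_0\in L^1\cap H^1\cap W^{1,q},\quad \sqrt{\rho_0}u_0\in L^2,\quad \nabla u_0\in L^2 .
\end{equation}
Data that are admissible for a larger $a$ or $\eta_0$ also satisfy \eqref{data}. A strong solution on $[0,T]$ is a solution with
\begin{equation}\label{class}
\left\{\begin{aligned}
&\rho\in C([0,T];L^1\cap H^1\cap W^{1,q}),\quad \bar x^a\rho\in L^\infty(0,T;L^1\cap H^1\cap W^{1,q}),\\
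&\sqrt\rho u,\ \nabla u,\ \bar x^{-1}u,\ \sqrt t\sqrt\rho u_t\in L^\infty(0,T;L^2),\\
&\nabla u\in L^2(0,T;H^1)\cap L^{\frac{q+1}q}(0,T;W^{1,q}),\quad \sqrt t\nabla u\in L^2(0,T;W^{1,q}),\\
&\sqrt\rho u_t,\ \sqrt t\nabla u_t,\ \sqrt t\bar x^{-1}u_t\in L^2(0,T;L^2).
\end{aligned}\right.
\end{equation}
By \cite{LL} there is a unique strong solution on a maximal interval $[0,T^*)$. We measure the data and the solution by
\[
\cS_0=\cA_0+\sup_{t\ge\bar\rho^{-\gamma}}t^{-1/\gamma}K(t),\qquad
\cS=\sup_{0<t<T^*}\min\{\bar\rho,t^{-1/\gamma}\}\int_0^tH\,ds .
\]
Both are invariant under \eqref{scaling}, which turns $K(t)$ into $k^{-1/\gamma}K(kt)$. Our main result is the following.

\begin{theorem}\label{main}
There is $\varepsilon_*>0$, depending only on $\mu,\lambda,\gamma$, with the following property. If the data satisfy \eqref{data} and
\begin{equation}\label{small}
\cS_0\le\varepsilon_*,
\end{equation}
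then $T^*=\infty$. Moreover $c\,\cS_0\le\cS\le C\cS_0$, and for all $t>0$
\begin{equation}\label{bounds}
\|P(t)\|_\infty\le\big(1+C\cS_0^{1/2}\big)\frac{\nu}{\gamma t},\qquad
tH(t)+t^2J(t)\le\frac{C\cS_0}{\min\{\bar\rho,t^{-1/\gamma}\}}.
\end{equation}
The same conclusions hold if \eqref{small} is replaced by $\cS\le\varepsilon_*$.
\end{theorem}

Condition \eqref{small} can be checked in standard norms. For $0<s<1$ we write $\|v\|_{\dot B^s_{2,\infty}}=\sup_{h\ne0}|h|^{-s}\|v(\cdot+h)-v\|_2$.

\begin{corollary}\label{cor}
Assume \eqref{data} and let $A=\|\rho_0\|_{L^{\gamma+1,\infty}}$. The solution is global if any one of the following quantities is below a positive constant that depends only on $\mu,\lambda,\gamma$:
\[
\begin{aligned}
&\text{\rm(a)}\ \ A^{\gamma+1}+A^{1-\frac1\gamma}\|u_0\|^2_{\dot B^{2/(\gamma+1)}_{2,\infty}},&\qquad
&\text{\rm(b)}\ \ A^{\gamma+1}+\|\sqrt{\rho_0}u_0\|_2^{2-\frac2\gamma}\|\nabla u_0\|_2^{\frac2\gamma},\\
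&\text{\rm(c)}\ \ \bar\rho E_0,&&\text{\rm(d)}\ \ I_0.
\end{aligned}
\]
\end{corollary}

\begin{theorem}\label{asym}
For the solutions of Theorem~\ref{main} and $1\le p\le\infty$, we have as $t\to\infty$
\[
\|P\|_p=(1+o(1))\,m_0^{\frac1p}\Big(\frac\nu{\gamma t}\Big)^{1-\frac1{p\gamma}},\qquad
\|\nabla u\|_2=\frac{1+o(1)}\nu\|P\|_2,
\]
\[
\|F\|_2+\|\omega\|_2=O(t^{-2+\frac1{2\gamma}}),\qquad \|\nabla F\|_2+\|\nabla\omega\|_2=O(t^{-2}).
\]
\end{theorem}

\begin{remark}
Items (c) and (d) contain the far-field vacuum conditions of \cite{WW,XZ,LS}. Items (a) and (b) go well beyond them. Take $0\le\chi\in C_c^\infty$ with $\chi(0)=1$, and
\[
\rho_0=\delta(\kappa^2+|x|^2)^{-\frac1{\gamma+1}}\chi(x/R).
\]
Then $A$ is at most a fixed multiple of $\delta$, uniformly in $\kappa$ and $R$. So (a) holds for one small $\delta$ and all $u_0$ in a fixed ball of $\dot B^{2/(\gamma+1)}_{2,\infty}$. Yet $\bar\rho$, $E_0$, $m_0$, $H_0$, $\bar\rho E_0$, $I_0$ and $\|\rho_0\|_{\gamma+1}$ all tend to infinity as $\kappa\to0$ and $R\to\infty$. The limiting profile $\delta|x|^{-2/(\gamma+1)}$ is invariant under \eqref{scaling}.
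\end{remark}

\begin{remark}
By the last sentence of Theorem~\ref{main}, any condition on the data that makes $\cS$ small also makes $\cS_0$ small. In this sense \eqref{small} is optimal up to the value of the constant. We do not decide whether smallness can be dropped altogether. Nor do we claim that $\rho\le2\bar\rho$, although \eqref{class} and \eqref{bounds} show that $\rho$ is bounded on $\R^2\times[0,\infty)$.
\end{remark}

\begin{remark}
The rates in \cite{LX,WW} are $t^{-1/2}$ for $\|\nabla u\|_2+\|P\|_2$ and $t^{-1}$ for $\|\nabla F\|_2+\|\nabla\omega\|_2$. Theorem~\ref{asym} improves both. It also shows that the constant $\nu/\gamma$ in \eqref{bounds} is sharp. A related limit for a heat-conducting model appears in \cite{LeiSong}.
\end{remark}

Let us describe the proof. The pressure damps itself, so the relevant density at time $t$ is $\min\{\bar\rho,t^{-1/\gamma}\}$. Since the energy may be large, we replace the energy inequality by a differential inequality for the $K$-functional of $u(t)$ (Lemma~\ref{Klem}). Interpolation between the energy and the $H^1$ estimate has been used before, for example by Hoff \cite{Hoff02} and, for incompressible flows, by Danchin \cite{Dan24}. Here we differentiate the functional itself along the flow. Hoff's time-weighted estimates \cite{Hoff95} then apply.

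The main difficulty lies at times $t<\bar\rho^{-\gamma}$. There $\|F\|_\infty$ is only known to be of size $1/t$, so the density may grow, and a small portion of gas may be isolated by vacuum. In place of a maximum bound, we propagate a bound for a singular potential of $\rho$ in terms of the nearby mass. The key fact is that the mean velocity of any material set has controlled total variation in time (Lemma~\ref{TV}). It implies that the strain felt by a particle is logarithmic in the growth of the mass around it (Lemma~\ref{strain}).

Section~\ref{sec2} collects elementary inequalities. Section~\ref{sec3} proves Theorem~\ref{main}, and Section~\ref{sec4} proves Corollary~\ref{cor} and Theorem~\ref{asym}.

\section{Preliminaries}\label{sec2}

Let $\cL=\mu\Delta+(\mu+\lambda)\nabla\Div$, and let
\[
\cB(v,z)=\int(\nu\Div v\Div z+\mu\Curl v\Curl z)
\]
be its Dirichlet form. On $D^1$ we have $\mu\|\nabla v\|_2^2\le\cB(v,v)\le\nu\|\nabla v\|_2^2$.

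\begin{lemma}\label{interior}
If $v\in D^1$, $\cL v\in L^1_{\rm loc}$ and $L>0$, then for a.e.\ $x$
\[
|\nabla v(x)|\le C\int_{B(x,L)}\frac{|\cL v(y)|}{|x-y|}\,dy+\frac CL\|\nabla v\|_{L^2(B(x,L))}.
\]
\end{lemma}
\begin{proof}
By scaling we may take $L=1$. Let $G$ be the fundamental matrix of $\cL$, multiplied by a cutoff that is supported in $B(0,1)$ and equals $1$ near $0$. Then $|\nabla G(x)|\le C/|x|$, and $\cL G=\delta I-\Psi$ with $\Psi\in C_c^\infty(B(0,1))$. Hence $\nabla v=\nabla G*\cL v+\Psi^{\top}*\nabla v$.
\end{proof}

\begin{lemma}\label{elem}
Let $g\ge0$, $v\in D^1$ and $B=B(x_0,R)$.
\begin{enumerate}
\item[(i)] For $\beta\in\{1,\frac32\}$, $\int g(y)|x-y|^{-\beta}dy\le C\|g\|_\infty^{\beta/2}\|g\|_1^{1-\beta/2}$.
\item[(ii)] If $g$ vanishes outside $B$, then
\[
\int g|v-v_B|\le C\|\nabla v\|_2\Big(R^{1/2}\|g\|_1\sup_{y\in B}\int\frac{g(y')}{|y-y'|^{1/2}}\,dy'\Big)^{1/2}.
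\]
\item[(iii)] $\displaystyle\int g|v-v_B|^2\le C\Big(R^2\|g\|_\infty+\int g\log\Big(2+\frac{|x-x_0|}R\Big)\Big)\|\nabla v\|_2^2$.
\item[(iv)] $\|\langle x\rangle^{-1}v\|_q\le C_q(|v_{B(0,1)}|+\|\nabla v\|_2)$ for $2<q<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), split the integral at the radius $(\|g\|_1/\|g\|_\infty)^{1/2}$. For (ii), combine $|v(y)-v_B|\le C\int_B|\nabla v(z)||y-z|^{-1}dz$ with the Cauchy--Schwarz inequality in $z$ and
\[
\int_B\frac{dz}{|y-z||y'-z|}\le C\log\frac{4R}{|y-y'|}\le\frac{CR^{1/2}}{|y-y'|^{1/2}}.
\]
For (iii), take $B=B(0,1)$ and put $\tilde v(x)=v_{B(x,1)}$. Plancherel's theorem gives $\|v-\tilde v\|_2\le C\|\nabla v\|_2$ and $|\tilde v(x)-\tilde v(0)|^2\le C\log(2+|x|)\|\nabla v\|_2^2$. Part (iv) follows from \cite[Theorem B.1]{Lions1}.
\end{proof}

We split the velocity as $u=w+u_P$, where
\[
u_P(x)=\frac1{2\pi\nu}\int\frac{x-z}{|x-z|^2}P(z)\,dz .
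\]
Then $\nu\Div u_P=P$, $\Curl u_P=0$ and $\|\nabla u_P\|_p\le C_p\|P\|_p$ for $1<p<\infty$. Also
\begin{equation}\label{w}
\cL w=\rho\dot u,\qquad F=\nu\Div w,\qquad\omega=\Curl w,\qquad\|\nabla w\|_2^2\le CH.
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{sec3}

We start from the local theory.

\begin{proposition}[{\cite[Theorem 1.1 and Proposition 3.1]{LL}}]\label{local}
Under \eqref{data}, problem \eqref{cns} has a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of the parameters, $m_0$, the norms in \eqref{data}, and a radius $N_0$ such that $B(0,N_0)$ carries half of the mass.
\end{proposition}

Fix $T<T^*$. We record some consequences of \eqref{class}; in this paragraph $C_T$ depends on the solution. Morrey's inequality
\[
|u(x)-u(y)|\le C_M\|\nabla u\|_4|x-y|^{1/2}
\]
gives $|u|\le C_T(1+\|\nabla u\|_4)\langle x\rangle^{1/2}$. The Calder\'on--Zygmund inequality with the $A_2$ weight $\langle x\rangle$ gives $\|\langle x\rangle^{1/2}\nabla^2u\|_2\le C_T(1+J^{1/2})$. Hence $J\in L^1(0,T)$, $tJ\in L^\infty(0,T)$ and $t\nabla\dot u\in L^2(0,T;L^2)$. Since $\nabla u\in L^1(0,T;L^\infty)$, the flow $X_t$ of $u$ is bi-Lipschitz, and it carries $\rho_0\,dx$ to $\rho\,dx$.

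By Lemma~\ref{elem}(iii), $D^1$ is a Hilbert space with norm $(\|\sqrt\rho v\|_2^2+\|\nabla v\|_2^2)^{1/2}$. Test functions are dense in it, by truncation and logarithmic cutoff. So the momentum equation reads
\begin{equation}\label{weak}
\int\rho\dot u\cdot v=-\cB(u,v)+\int P\Div v=-\cB(w,v),\qquad v\in D^1.
\end{equation}
If $v\circ X_t$ and $z\circ X_t$ do not depend on $t$, the chain rule and $\dot P=-\gamma P\Div u$ give
\begin{equation}\label{chain}
\Big|\frac d{dt}\cB(v,z)\Big|\le C\int|\nabla u||\nabla v||\nabla z|,\qquad
\Big|\frac d{dt}\int P\Div v\Big|\le C\int P|\nabla u||\nabla v|.
\end{equation}
Write \eqref{weak} in Lagrangian variables. Testing it and its time derivative with $\dot u$, and using \eqref{chain}, yields Hoff's inequalities (\cite{Hoff95}; see also \cite[proof of Lemma 3.2]{LX}):
\begin{gather}
\frac d{dt}\Big(\frac12\cB(u,u)-\int P\Div u\Big)+J\le C\int\big(|\nabla u|^3+P|\nabla u|^2\big),\label{hoff1}\\
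J'+\mu\|\nabla\dot u\|_2^2\le C\big(\|\nabla u\|_4^4+\|P\|_4^4\big).\label{hoff2}
\end{gather}
Along a trajectory with $\rho_0>0$ we have $(1/P)^{\cdot}=\frac\gamma\nu(1+F/P)$. Therefore
\begin{equation}\label{Pform}
\frac1{P(t)}=\frac1{P_0}\exp\Big(\frac\gamma\nu\int_0^tF\Big)+\frac\gamma\nu\int_0^t\exp\Big(\frac\gamma\nu\int_s^tF\Big)ds .
\end{equation}

By \eqref{scaling} we assume in this section that $\bar\rho=1$. Put
\[
\sigma=\min\{1,t^{-1/\gamma}\},\quad \ell=(t/\sigma)^{1/2},\quad T_1=\min\{T,1\},\quad M_\xi(R)=\int_{B(\xi,R)}\rho_0\,dx\le\pi R^2,
\]
\[
\cE=H+tJ+t^2\|\nabla\dot u\|_2^2,\qquad \cD=\cD(T)=\sup_{0<t\le T}\sigma(t)\Big(tH+t^2J+\int_0^t\cE\,ds\Big).
\]
For a large $\Theta\ge1$ and a small $\eta\le1$, to be chosen in this order, we make four a priori assumptions:
\begin{align}
&\gamma t\|P(t)\|_\infty\le2\nu&&(t\le T),\tag{A1}\\
&\int_{B(\xi,R)}\frac{\rho_0(\zeta)\,d\zeta}{|X_t(\zeta)-X_t(\xi)|^{3/2}}\le\Theta M_\xi(R)^{1/4}&&(t\le T_1,\ R\ge\sqrt t,\ \xi\in\R^2),\tag{A2}\\
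&C_M\int_0^t\|\nabla u\|_4\,ds\le\tfrac18t^{1/4}&&(t\le T_1),\tag{A3}\\
&\cD\le\eta.\tag{A4}
\end{align}
They are in force throughout Sections~\ref{s31} and~\ref{s32}. Constants $\CT$ may depend on $\Theta$, whereas $C$ and $c$ may not. We always take $\eta$ sufficiently small in terms of $\Theta,\mu,\lambda,\gamma$.

By (A3) and Morrey's inequality,
\begin{equation}\label{geom}
\Big||X_t(\zeta)-X_t(\xi)|^{1/2}-|\zeta-\xi|^{1/2}\Big|\le\tfrac1{16}t^{1/4}\qquad(t\le T_1).
\end{equation}
In particular, for $t\le T_1$ and $R\ge\sqrt t$,
\begin{equation}\label{incl}
X_t(B(\xi,R))\subset B(X_t(\xi),2R),\qquad B(X_t(\xi),R)\subset X_t(B(\xi,2R)).
\end{equation}

Proposition~\ref{energy} below improves (A4), and Proposition~\ref{density} improves (A1)--(A3).

\subsection{Energy and dissipation estimates}\label{s31}

\begin{proposition}\label{energy}
Under {\rm(A1)--(A4)} we have $\cD\le C\cS$ and $\cD\le C\cS_0$. If these assumptions hold for every $T<\infty$, then also $\cS_0\le C\cD(\infty)$.
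\end{proposition}

The first lemma replaces the elliptic estimates that are usual for bounded densities. Its proof is a standard argument for trace inequalities, as in \cite{AH}.

\begin{lemma}\label{L4}
Let $0<t\le T$ and $L\ge\ell(t)$. Then
\begin{equation}\label{morrey}
\int_{B(x,L)}\frac{\rho(y)}{|x-y|^{\beta}}\,dy\le\CT\sigma L^{2-\beta}\qquad(x\in\R^2,\ 0\le\beta\le\tfrac32).
\end{equation}
If $v\in D^1$ and $\cL v=\rho f$, then
\begin{equation}\label{ell}
\Big(\int\Big(1+\frac\rho\sigma\Big)|\nabla v|^4\Big)^{1/2}\le\CT\big(L^{-1}\|\nabla v\|_2^2+\sigma L\|\sqrt\rho f\|_2^2\big).
\end{equation}
In particular,
\begin{equation}\label{u4}
\|\nabla u\|_4^2\le\CT\ell^{-1}(H+tJ)+Ct^{-1}\|P\|_2,\qquad\int\rho F^4\le\CT\cD^2t^{-3}.
\end{equation}
\end{lemma}
\begin{proof}
It suffices to prove \eqref{morrey} for $\beta=3/2$. For $t\ge1$, (A1) gives $\rho\le C\sigma$. For $t\le1$, use \eqref{incl}, (A2) and $M_\xi(2L)\le4\pi L^2$.

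By Lemma~\ref{interior}, the Cauchy--Schwarz inequality and \eqref{morrey},
\[
|\nabla v(x)|^2\le\CT\sigma L^{1/2}\int_{B(x,L)}\frac{\rho|f|^2}{|x-y|^{1/2}}\,dy+\frac C{L^2}\int_{B(x,L)}|\nabla v|^2dy .
\]
The measure $d\mathfrak m=(1+\rho/\sigma)dx$ satisfies $\int_{B(y,L)}|x-y|^{-1}d\mathfrak m(x)\le\CT L$ and $\mathfrak m(B(y,L))\le\CT L^2$. So Minkowski's inequality in $L^2(\mathfrak m)$ gives \eqref{ell}.

For \eqref{u4}, take $v=w$ and $L=\ell$. Then use $\|P\|_4^2\le Ct^{-1}\|P\|_2$ and $\sigma t(H+tJ)\le\cD$.
\end{proof}

\begin{lemma}\label{hoff}
For $t\le T$ we have $tH+t^2J+\int_0^t\cE\,ds\le C\int_0^tH\,ds$.
\end{lemma}
\begin{proof}
The quantity $\mathcal X=\frac12\cB(u,u)-\int P\Div u+(1+\nu^{-1})\|P\|_2^2$ is comparable to $H$. By (A1),
\[
\frac d{dt}\|P\|_2^2=-(2\gamma-1)\int P^2\Div u\le\frac{CH}t,\qquad\int P|\nabla u|^2\le\frac{CH}t .
\]
By \eqref{u4} and $\ell^{-1}H^{1/2}\le\cD^{1/2}/t$,
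\[
\|\nabla u\|_3^3\le H^{1/2}\|\nabla u\|_4^2\le\CT\cD^{1/2}(H/t+J)+CH/t .
\]
Thus \eqref{hoff1} gives $(t\mathcal X)'+\frac12tJ\le CH$. Similarly,
\[
t^2(\|\nabla u\|_4^4+\|P\|_4^4)\le\CT\cD(H+tJ)+CH,
\]
so \eqref{hoff2} gives $(t^2J)'+\mu t^2\|\nabla\dot u\|_2^2\le C(H+tJ)$. Integrate both inequalities, noting that $t\mathcal X$ and $t^2J$ vanish as $t\to0$.
\end{proof}

\begin{lemma}\label{pressure}
Let $\Pi(t)=\int\rho_0\min\{P_0,1/t\}^{2-1/\gamma}$. For $t\le T$,
\begin{equation}\label{Pi}
\|P\|_2^2\le C\Pi+\CT\cD^2t^{-1+\frac1\gamma},\qquad\Pi\le C\|P\|_2^2+\CT\cD^2t^{-1+\frac1\gamma}.
\end{equation}
Moreover,
\begin{equation}\label{u4int}
\int_0^{T_1}t^{1/2}\|\nabla u\|_4^2\,dt\le\CT .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda(\xi)=\frac\gamma\nu\int_0^t|F(X_s(\xi),s)|\,ds$. By \eqref{u4} and Minkowski's inequality, $\int\rho_0\Lambda^4\le\CT\cD^2t$. So the set $\{\Lambda>1\}$ has mass at most $\CT\cD^2t$. Off this set, \eqref{Pform} shows that $P(X_t,t)$ is comparable to $\min\{P_0,1/t\}$. On it, both are at most $C/t$. Since $\|P\|_2^2=\int\rho_0P(X_t,t)^{2-1/\gamma}$, we obtain \eqref{Pi}.

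The function $\Pi$ is constant on $(0,1]$, because $P_0\le1$. Use the first inequality of \eqref{Pi} at a time $t\le T_1$ and the second at $T_1$. This gives
\[
\|P(t)\|_2^2\le C\cD/T_1+\CT\cD^2t^{-1+1/\gamma}.
\]
Hence $\int_0^{T_1}t^{-1/2}\|P\|_2\,dt\le\CT$, and \eqref{u4int} follows from \eqref{u4}.
\end{proof}

\begin{lemma}\label{Klem}
Let $\tau(t)\ge t$ be Lipschitz, and let $\phi$ be a vector field with $\phi\circ X_t\in H^1(0,T;L^2(\rho_0dx))$. Where $\tau>0$, define
\[
k(t)=\min_{v\in D^1}\Big\{\int\rho|\phi-v|^2+\tau\cB(v,v)\Big\},
\]
and let $v=v(t)$ be the minimizer. Then $k$ is locally absolutely continuous, and
\begin{gather}
\int\rho(\phi-v)\cdot z=\tau\cB(v,z)\quad(z\in D^1),\qquad\|\nabla v\|_4^2\le\CT\sigma^{1/2}\tau^{-3/2}k,\label{EL}\\
\Big|k'-2\int\rho\dot\phi\cdot(\phi-v)-\tau'\cB(v,v)\Big|\le C\tau\int|\nabla u||\nabla v|^2 .\label{kder}
\end{gather}
\end{lemma}
\begin{proof}
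The identity in \eqref{EL} is the Euler--Lagrange equation. It says that $\cL v=\rho(v-\phi)/\tau$, so \eqref{ell} with $L=(\tau/\sigma)^{1/2}$ gives the inequality in \eqref{EL}.

In the variable $V=v\circ X_t$ we minimize a coercive quadratic functional
\[
\mathcal J_t(V)=\int\rho_0|\phi\circ X_t-V|^2+\tau\cB_t(V,V)
\]
on a fixed Hilbert space. The coefficients of $\cB_t$ depend only on $\nabla X_t$, so their increments in $L^\infty$ are controlled by $\int\|\nabla u\|_\infty dt$. Hence the minimizer $V(t)$ is continuous in $t$.

The difference $k(t)-k(s)$ lies between $(\mathcal J_t-\mathcal J_s)(V(t))$ and $(\mathcal J_t-\mathcal J_s)(V(s))$. Summing over fine partitions shows that $k$ is absolutely continuous, with $k'=(\partial_t\mathcal J_t)(V(t))$ a.e. Now \eqref{chain} gives \eqref{kder}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{energy}]
The bound $\cD\le C\cS$ follows from Lemma~\ref{hoff}.

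Fix $\tau\in(0,T]$. Apply Lemma~\ref{Klem} on $[0,\tau]$ with this constant $\tau$ and $\phi=u$. Then $k(0)$ is comparable to $K(\tau)$. Put $z=u-v$. By \eqref{weak} and \eqref{EL},
\[
\int\rho\dot u\cdot z=-\cB(z,z)-\frac1\tau\int\rho|z|^2+\int P\Div z .
\]
Also $\tau\|\nabla u\|_2\|\nabla v\|_4^2\le\CT(\sigma H/\tau)^{1/2}k$ and $\sigma H\le\cD/t$. Therefore
\begin{equation}\label{kid}
\Big|k'+2\cB(z,z)+\frac2\tau\int\rho|z|^2-2\int P\Div z\Big|\le\CT\Big(\frac{\cD}{t\tau}\Big)^{1/2}k .
\end{equation}
The coefficient of $k$ on the right has integral at most $1$ over $(0,\tau)$. Gronwall's inequality and $\|\nabla v\|_2^2\le Ck/\tau$ give
\[
\int_0^\tau\|\nabla u\|_2^2\,dt\le CK(\tau)+C\int_0^\tau\|P\|_2^2\,dt .
\]
Since $K$ is nondecreasing, $\sigma(\tau)K(\tau)\le\cS_0$. Next,
\[
\Pi(t)=(2\gamma-1)\int_0^{t^{-1/\gamma}}s^{2\gamma-2}\Big(\int_{\{\rho_0>s\}}\rho_0\Big)ds\le C\cA_0t^{-1+\frac1\gamma}.
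\]
With \eqref{Pi} and $\sigma(\tau)\tau^{1/\gamma}\le1$ we get $\sigma(\tau)\int_0^\tau H\le C\cS_0+\CT\cD^2$. Lemma~\ref{hoff} and (A4) then give $\cD\le C\cS_0$.

For the converse, \eqref{kid} also gives
\[
k'\ge-CH-\big(C/\tau+\CT(\cD/t\tau)^{1/2}\big)k .
\]
As $k(\tau)\le C\tau H(\tau)$, we find $K(\tau)\le C\tau H(\tau)+C\int_0^\tau H\le C\cD/\sigma(\tau)$. Finally, only levels $s\le1$ matter in $\cA_0$. For $t=s^{-\gamma}\ge1$, \eqref{Pi} yields
\[
s^\gamma\int_{\{\rho_0>s\}}\rho_0\le t^{1-\frac1\gamma}\Pi(t)\le C\cD+\CT\cD^2\le C\cD .\qedhere
\]
\end{proof}

\subsection{Upper bound of density}\label{s32}

\begin{proposition}\label{density}
If $\Theta$ is large in terms of $\mu,\lambda,\gamma$, then {\rm(A1)--(A4)} imply
\begin{equation}\label{Pbound}
\gamma t\|P(t)\|_\infty\le(1+\CT\cD^{1/2})\nu\le\tfrac32\nu\qquad(t\le T),
\end{equation}
and {\rm(A2)} and {\rm(A3)} hold with their right-hand sides halved.
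\end{proposition}

We prepare the proof with three lemmas.

\begin{lemma}\label{Linf}
Let $S\subset B(x,4\ell)$ have mass $m=\int_S\rho\,dy>0$. Suppose that
\begin{equation}\label{Nhyp}
N:=\int_{B(x,\ell)}\frac{\rho}{|x-y|}\,dy\le\CT(\sigma m)^{1/2}.
\end{equation}
Then
\begin{equation}\label{pot}
\int_{B(x,\ell)}\frac{\rho|\dot u|}{|x-y|}\,dy\le\CT\Big(\frac\sigma m\Big)^{1/2}\Big|\int_S\rho\dot u\,dy\Big|+\CT\sigma\ell\Big(\frac mt\Big)^{1/4}\|\nabla\dot u\|_2 .
\end{equation}
Consequently, for $0<s<t\le T$,
\begin{equation}\label{wlog}
\|\nabla w\|_\infty\le\CT\ell^{-1}\cE^{1/2},\qquad\int_s^t\|\nabla w\|_\infty\le\CT\cD^{1/2}\Big(1+\log\frac ts\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $B=B(x,4\ell)$. We use Lemma~\ref{elem}(ii) twice.

For $g(y)=\rho1_{B(x,\ell)}/|x-y|$, the supremum there is at most $\CT\sigma\ell^{1/2}$. This follows from \eqref{morrey} and $|x-y'|^{-1}|y-y'|^{-1/2}\le|x-y'|^{-3/2}+|y-y'|^{-3/2}$. For $g=\rho1_S/m$, the supremum is at most $\CT(\sigma\ell^{1/2}/m)^{1/3}$, by H\"older's inequality and \eqref{morrey}. Since $\sigma\ell^2=t$, we obtain
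\[
\int_{B(x,\ell)}\frac{\rho|\dot u-\dot u_B|}{|x-y|}dy\le\CT(N\sigma\ell)^{1/2}\|\nabla\dot u\|_2,\qquad
\Big|\dot u_B-\frac1m\int_S\rho\dot u\,dy\Big|\le\CT\Big(\frac tm\Big)^{1/6}\|\nabla\dot u\|_2 .
\]
Now $N\le\CT\sigma\ell(m/t)^{1/2}$ by \eqref{Nhyp}, and $m\le\CT t$ by \eqref{morrey}. This proves \eqref{pot}.

The choice $S=B$ satisfies \eqref{Nhyp}. For $t\ge1$ this follows from (A1) and Lemma~\ref{elem}(i). For $t\le1$ write $x=X_t(\xi)$. By \eqref{incl}, $B(x,\ell)\subset X_t(B(\xi,2\ell))\subset B$. So (A2) and H\"older's inequality give $N\le(\Theta m^{1/4})^{2/3}m^{1/3}$.

Since $|\int_S\rho\dot u|\le(mJ)^{1/2}$, Lemma~\ref{interior} with $L=\ell$ and \eqref{pot} give the first bound in \eqref{wlog}. (If $B$ has no mass, the potential in \eqref{pot} vanishes.) By the Cauchy--Schwarz inequality, each interval $[t/2,t]$ then contributes at most $\CT\cD^{1/2}$ to the second.
\end{proof}

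The logarithm in \eqref{wlog} counts dyadic time scales. We now replace it by one that counts doublings of the mass.

\begin{lemma}\label{TV}
Let $\Phi\in L^2(\rho_0dx)$ be a vector field and $\phi=\Phi\circ X_t^{-1}$. Then
\[
\int_0^{T_1}\Big|\int\rho\dot u\cdot\phi\Big|\,dt\le\CT\cD^{1/2}\|\sqrt{\rho_0}\Phi\|_2 .
\]
\end{lemma}
\begin{proof}
Normalize $\|\sqrt{\rho_0}\Phi\|_2=1$, and apply Lemma~\ref{Klem} with $\tau=t$. Here $\dot\phi=0$ and $0\le k\le1$. By \eqref{kder} and \eqref{EL},
\[
k'\ge\cB(v,v)-Ct\|\nabla u\|_4\|\nabla v\|_2\|\nabla v\|_4\ge\tfrac12\cB(v,v)-\CT t^{1/2}\|\nabla u\|_4^2 .
\]
So \eqref{u4int} gives $\int_0^{T_1}\|\nabla v\|_2^2\,dt\le\CT$.

Write $\phi=v+(\phi-v)$. Use \eqref{weak} for the first part, and \eqref{EL} with $z=\dot u$ for the second:
\[
\Big|\int\rho\dot u\cdot\phi\Big|=\big|-\cB(w,v)+t\cB(v,\dot u)\big|\le C\cE^{1/2}\|\nabla v\|_2 .
\]
The Cauchy--Schwarz inequality in time finishes the proof.
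\end{proof}

\begin{lemma}\label{strain}
Let $W_\xi(t)$ be the supremum of $|\nabla w(\cdot,t)|$ over $B(X_t(\xi),2\sqrt t)$. If $0<t_1<t_2\le T_1$ and $M_\xi(\sqrt{t_1})>0$, then
\[
\int_{t_1}^{t_2}W_\xi\,dt\le\CT\cD^{1/2}\Big(1+\log\frac{M_\xi(\sqrt{t_2})}{M_\xi(\sqrt{t_1})}\Big).
\]
\end{lemma}
\begin{proof}
Since $M_\xi$ is continuous and nondecreasing, we may subdivide and assume that $M_\xi(\sqrt{t_2})\le2m$, where $m=M_\xi(\sqrt{t_1})\le\pi t_1$. Let $L=\sqrt{t_2}/6$. The interval $[L^2,t_2]$ is covered by \eqref{wlog}.

Let $t_1\le t\le L^2$ and $x\in B(X_t(\xi),2\sqrt t)$. By \eqref{incl}, $x=X_t(\xi')$ with $|\xi'-\xi|\le4L$, and
\[
B(x,L)\subset X_t(B(\xi',2L))\subset X_t(B(\xi,\sqrt{t_2})).
\]
So $B(x,L)$ has mass at most $2m$, and (A2) gives $\int_{B(x,L)}\rho|x-y|^{-3/2}dy\le\Theta(2m)^{1/4}$. By H\"older's inequality, \eqref{Nhyp} holds for the set
\[
S_t=X_t(B(\xi,\sqrt{t_1}))\subset B(x,4\sqrt t),
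\]
which has mass $m$. Also,
\[
\int_{B(x,L)\setminus B(x,\sqrt t)}\frac{\rho|\dot u|}{|x-y|}\,dy\le\Big(\frac{2mJ}t\Big)^{1/2}\le Cm^{1/4}t^{-3/4}\cE^{1/2}.
\]
Lemma~\ref{interior} with radius $L$ and \eqref{pot} now give
\[
W_\xi(t)\le\CT\big(L^{-1}+m^{1/4}t^{-3/4}\big)\cE^{1/2}+\CT m^{-1/2}\Big|\int_{S_t}\rho\dot u\,dy\Big|.
\]
The factor $L^{-1}+m^{1/4}t^{-3/4}$ has norm at most $C$ in $L^2(t_1,L^2)$. For the last term, apply Lemma~\ref{TV} with $\Phi$ equal to a coordinate vector times $1_{B(\xi,\sqrt{t_1})}$. Both contributions are at most $\CT\cD^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{density}]
\emph{Step 1: (A1) and (A3).} By \eqref{wlog}, $\frac\gamma\nu\int_s^t\|F\|_\infty\le\kappa(1+\log(t/s))$ with $\kappa=\CT\cD^{1/2}$. Then \eqref{Pform} gives
\[
\frac1{P(t)}\ge\frac\gamma\nu e^{-\kappa}\int_0^t\Big(\frac st\Big)^\kappa ds=\frac{\gamma t}{\nu}\,\frac{e^{-\kappa}}{1+\kappa},
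\]
which is \eqref{Pbound}. For $t\le T_1$, \eqref{u4} gives $\|\nabla u\|_4\le\CT\cD^{1/4}t^{-3/4}$. This improves (A3).

\emph{Step 2: distant particles.} Fix $\xi$, $t\le T_1$ and $R\ge\sqrt t$. For a second particle $\zeta$, write
\[
r=|\zeta-\xi|,\qquad d(s)=|X_s(\zeta)-X_s(\xi)|.
\]
If $r\ge\sqrt t/16$, then $d(t)\ge r/2$ by \eqref{geom}. By Lemma~\ref{elem}(i), these particles contribute at most $CM_\xi(R)^{1/4}$ to the left side of (A2).

\emph{Step 3: close particles.} Let $r<\sqrt t/16$ and $M=M_\xi(\sqrt t)$. We may assume that $M>0$. Put $\theta=M_\xi(r)/M$. Under the probability measure $\rho_0\,d\zeta/M$ on $B(\xi,\sqrt t)$, the variable $\theta$ is uniformly distributed on $[0,1]$. So we may also assume that $\theta>0$.

Let $r^2\le s\le t$, $x=X_s(\xi)$ and $y=X_s(\zeta)$. By \eqref{geom}, $d<2\sqrt s$, and hence $|w(x)-w(y)|\le W_\xi(s)\,d$. For the other part of the velocity,
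\[
|u_P(x)-u_P(y)|\le C\int P(z)\Gamma(z)\,dz,\qquad\Gamma(z)=\frac d{|x-z||y-z|}.
\]
Let $\Omega=X_s(B(\xi,\sqrt t))$. Outside $\Omega$, \eqref{geom} gives $|x-z|\ge(15/16)^2\sqrt t\ge9d$. That region therefore contributes at most $Ct^{-1/2}\|P\|_2\,d$.

Inside $\Omega$, use $P\le Cs^{-1+1/\gamma}\rho$, $P\le C/s$, (A2) and $\int|x-z|^{1/2}\Gamma^{4/3}dz=Cd^{7/6}$:
\[
\int_\Omega P\Gamma\,dz\le\Big(\int_\Omega\frac{P\,dz}{|x-z|^{3/2}}\Big)^{\frac14}\Big(\int P|x-z|^{\frac12}\Gamma^{\frac43}dz\Big)^{\frac34}\le Cs^{-1+\frac1{4\gamma}}\Theta^{\frac14}M^{\frac1{16}}d^{\frac78}.
\]
With $\widetilde W=W_\xi+Ct^{-1/2}\|P\|_2$, we have shown that
\[
(d^{1/8})'\ge-\tfrac18\widetilde Wd^{1/8}-Cs^{-1+\frac1{4\gamma}}\Theta^{\frac14}M^{\frac1{16}}.
\]
Lemma~\ref{strain} and $t^{-1/2}\int_0^t\|P\|_2\,ds\le\cD^{1/2}$ give $\int_{r^2}^t\widetilde W\,ds\le\frac18(1+\log(1/\theta))$ for small $\eta$. Also $d(r^2)\ge r/2\ge c(\theta M)^{1/2}$. Integrating from $r^2$ to $t$, we obtain
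\[
d(t)^{1/8}\ge c\big(\theta^{5/8}M^{1/2}\big)^{1/8}-C\big(t^{2/\gamma}\Theta^2M^{1/2}\big)^{1/8}.
\]
Hence there is $\theta_0=C(t^{2/\gamma}\Theta^2)^{8/5}$ such that $d(t)\ge c\,\theta^{5/8}M^{1/2}$ whenever $\theta\ge\theta_0$. These particles contribute at most
\[
CM^{1/4}\int_0^1\theta^{-15/16}d\theta\le CM^{1/4}.
\]
The particles with $\theta<\theta_0$ have mass at most $\theta_0M$, and their density at time $t$ is at most $Ct^{-1/\gamma}$. By Lemma~\ref{elem}(i) and $t\le1$, they contribute at most
\[
Ct^{-\frac3{4\gamma}}(\theta_0M)^{\frac14}\le Ct^{\frac1{20\gamma}}\Theta^{\frac45}M^{\frac14}\le C\Theta^{\frac45}M^{\frac14}.
\]
Altogether the left side of (A2) is at most $C(1+\Theta^{4/5})M_\xi(R)^{1/4}$, with $C$ independent of $\Theta$. We fix $\Theta$ so that $C(1+\Theta^{4/5})\le\Theta/2$.
\end{proof}

\subsection{Higher-order estimates and the proof of Theorem~\ref{main}}

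From now on $\Theta$ and $\eta$ are fixed, so that $\CT$ depends only on $\mu,\lambda,\gamma$. The next argument follows \cite{LX}.

\begin{lemma}\label{cont}
If {\rm(A1)--(A4)} hold for every $T<T^*$, then $T^*=\infty$.
\end{lemma}
\begin{proof}
Suppose that $T^*<\infty$. We work on $[T^*/2,T^*)$, and $C_*$ may depend on the solution but not on $t$. By (A1), (A4), \eqref{u4} and \eqref{wlog}, the quantities $\|\rho\|_\infty$, $H$, $J$ and $\|\nabla u\|_4$ are bounded, while $\|\nabla\dot u\|_2$ and $\|\nabla w\|_\infty$ are square integrable in time.

The energy inequality bounds $\|\sqrt\rho u\|_2$, and hence also $\int\rho|x|$. So a fixed ball carries half of the mass. By Lemma~\ref{elem}(iii), $|v_{B(0,1)}|\le C_*(\|\sqrt\rho v\|_2+\|\nabla v\|_2)$ for $v\in D^1$. In particular $|u|\le C_*\langle x\rangle^{1/2}$.

The function $\varrho=\bar x^a\rho$ satisfies
\begin{equation}\label{weight}
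\varrho_t+u\cdot\nabla\varrho+\varrho\Div u=a\varrho\,u\cdot\nabla\log\bar x,
\end{equation}
and $|\nabla^j\log\bar x|\le C_*\langle x\rangle^{-j}$ for $j=1,2$. Since $\Div u=\Div w+P/\nu$, it follows that $\varrho$ is bounded in $L^1\cap L^\infty$. Lemma~\ref{elem}(iv) then gives $\|\rho\dot u\|_q\le C_*(1+\|\nabla\dot u\|_2)$.

Let $Y=e+\|\nabla\varrho\|_2+\|\nabla\varrho\|_q$. Elliptic regularity, and the logarithmic inequality of Beale, Kato and Majda \cite{BKM} applied to $u_P$, give
\[
\|\nabla^2u\|_2+\|\nabla^2u\|_q\le C_*(Y+\|\nabla\dot u\|_2),\qquad\|\nabla u\|_\infty\le\|\nabla w\|_\infty+C_*\log Y .
\]
Differentiating \eqref{weight}, we get $Y'\le C_*(1+\|\nabla w\|_\infty+\|\nabla\dot u\|_2)Y\log Y$. Thus $Y$ is bounded, and Proposition~\ref{local} extends the solution beyond $T^*$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The assumptions (A1)--(A4) hold for small $T$. Indeed, $\rho$ is bounded, $\|\nabla u\|_4\in L^4(0,T)$, and $\cD(T)\to0$ as $T\to0$. For small $T$ the flow shrinks distances by at most a factor $2$, so (A2) holds as in Step~2 above. The assumptions also pass to the limit when $T$ increases to a value below $T^*$.

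Suppose that they hold for some $T<T^*$, and that $\min\{\cS_0,\cS\}\le\varepsilon_*$. By Proposition~\ref{energy}, $\cD\le C\varepsilon_*\le\eta/2$ if $\varepsilon_*$ is small. Proposition~\ref{density} improves the other three assumptions. By continuity, all four hold slightly beyond $T$. For (A2), note that the range of $R$ shrinks as $t$ grows, and that distances change by a factor of at most $\exp\int_T^t\|\nabla u\|_\infty$.

Hence the assumptions hold for every $T<T^*$, and $T^*=\infty$ by Lemma~\ref{cont}. Proposition~\ref{energy} gives $c\,\cS_0\le\cD(\infty)\le C\cS\le C\cD(\infty)\le C\cS_0$. Together with \eqref{Pbound}, this proves the theorem.
\end{proof}

\section{Proofs of Corollary~\ref{cor} and Theorem~\ref{asym}}\label{sec4}

\begin{proof}[Proof of Corollary~\ref{cor}]
We bound $\cS_0$ in each case. Recall that $\cA_0\le CA^{\gamma+1}$.

(a) Let $s=2/(\gamma+1)$ and $U=\|u_0\|_{\dot B^s_{2,\infty}}$. The mollification $u^r$ of $u_0$ at scale $r$ satisfies $\|u_0-u^r\|_2+r\|\nabla u^r\|_2\le Cr^sU$. For $h>0$ we have $\|(\rho_0-h)_+\|_2^2\le CA^{\gamma+1}h^{1-\gamma}$. So Ladyzhenskaya's inequality gives
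\[
\int\rho_0|f|^2\le h\|f\|_2^2+C(A^{\gamma+1}h^{1-\gamma})^{1/2}\|f\|_2\|\nabla f\|_2 .
\]
For $f=u^{r/2}-u^r$ and $h=Ar^{-s}$, the right side is at most $CAr^sU^2$. Summing over dyadic scales and taking $v=u^r$, we get
\[
K(t)\le CU^2(Ar^s+tr^{2s-2}).
\]
The choice $r^{2-s}=t/A$ yields $K(t)\le CU^2A^{1-1/\gamma}t^{1/\gamma}$.

(b) Taking $v=0$ and $v=u_0$ gives $K(t)\le\min\{\|\sqrt{\rho_0}u_0\|_2^2,\,t\|\nabla u_0\|_2^2\}$. Now take a weighted geometric mean of the two terms.

(c) We have $\cA_0\le\int\rho_0^{\gamma+1}\le(\gamma-1)\bar\rho E_0$ and $K\le2E_0$. So $\cS_0\le(\gamma+1)\bar\rho E_0$.

(d) Scale to $\bar\rho=1$. Then $H_0$ and $m_0H_0$ are at most $I_0$. Since $\int_{\{\rho_0>s\}}\rho_0\le\min\{m_0,s^{1-2\gamma}H_0\}$, we get $\cA_0\le I_0^{\gamma/(2\gamma-1)}$. Taking $v$ constant and using Lemma~\ref{elem}(iii) gives $K(t)\le CI_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asym}]
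Let $\bar\rho=1$ and $t\ge1$. Constants $C_*$ may depend on the solution but not on $t$. By \eqref{bounds} and conservation of mass,
\[
\|P\|_4^4\le C_*t^{-4+\frac1\gamma},\qquad\|\nabla w\|_4\le C\|\rho\dot u\|_{4/3}\le C\|\rho\|_2^{1/2}J^{1/2}\le C_*t^{-1+\frac1{4\gamma}}.
\]
Hence $\|\nabla u\|_4\le C_*t^{-1+1/(4\gamma)}$. Morrey's inequality then gives $|X_t(\zeta)-X_t(0)|\le2|\zeta|+C_*t^{1/(2\gamma)}$. Apply Lemma~\ref{elem}(iii) with $g=\rho$ and $B=B(X_t(0),t^{1/(2\gamma)})$. This gives the uniform Poincar\'e inequality
\[
\int\rho|v-v_B|^2\le C_*\|\nabla v\|_2^2\qquad(v\in D^1).
\]
Constant test functions in \eqref{weak} show that $\int\rho\dot u=0$. Therefore $J\le C_*\|\nabla\dot u\|_2^2$. Also $\cB(w,w)=-\int\rho\dot u\cdot(w-w_B)$, so $\|\nabla w\|_2^2\le C_*J$.

The right side of \eqref{hoff2} is at most $C_*t^{-4+1/\gamma}$. It follows that
\[
J+\|\nabla w\|_2^2\le C_*t^{-4+\frac1\gamma},\qquad\int_t^\infty\|\nabla\dot u\|_2^2\,ds\le C_*t^{-3+\frac1\gamma}.
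\]
Since $\|\nabla^2w\|_2^2\le C\|\rho\|_\infty J$, the bounds for $F$, $\omega$ and their gradients follow from \eqref{w}.

We now have $H\le C_*t^{-2+1/\gamma}$, and so $\int_t^{2t}\cE\le C_*t^{-1+1/\gamma}$. By \eqref{wlog}, $\int_t^{2t}\|F\|_\infty\le C_*t^{-1/2}$. Thus $\|F\|_\infty\in L^1(0,\infty)$.

Formula \eqref{Pform} now shows that $tP\to\nu/\gamma$ along every trajectory with $\rho_0>0$, and that $\limsup t\|P\|_\infty\le\nu/\gamma$. This settles $p=\infty$. For $p<\infty$, apply dominated convergence to $\int P^p=\int\rho_0P(X_t,t)^{p-1/\gamma}$. Finally, $\nu\|\nabla u_P\|_2=\|P\|_2$ and $\|\nabla w\|_2=o(\|P\|_2)$, which gives the asymptotics of $\|\nabla u\|_2$.
\end{proof}

\end{document}
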